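\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\CB{{\mathscr B}}
\def\CG{{\mathscr G}}
\def\CH{{\mathscr H}}
\def\CK{{\mathscr K}}
\def\CM{{\mathscr M}}
\def\CN{{\mathscr N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ox}{\otimes}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\cj}[2]{{}^{#1}\!{#2}}

\title{Gradings, labellings and the full centre\\ of a groupoid fibration}
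\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fibration $\pi:\CH\to\CG$ of groupoids determines a monoidale (= pseudomonoid)
in the bicategory $\Ps(\CG,\Mod^{\op})$. Nikoli\'c and Street showed that its full
monoidal centre is given by the induced fibration between the groupoids of
automorphisms. We give a simpler, self-contained proof. When pseudofunctors are
viewed as graded categories, a half-braiding is a second grading, and a centre
piece is a module whose elements are labelled by automorphisms in $\CH$. In both
cases the unit condition forces all the other coherence conditions. The universal
property and the braided monoidale structure are then obtained by sorting elements
according to their labels.
\end{abstract}

\tableofcontents

\section*{Introduction}

The natural operations on the set-valued representations of a groupoid are the
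morphisms of the groupoid. This instance of the Yoneda lemma explains why
automorphisms appear in centres of categories of representations; see the crossed
$G$-sets of Freyd and Yetter \cite{FY}, and the work of Day, Panchadcharam and
Street \cite{DPS,DS}. Our purpose is to show that this observation, made in two
consecutive dimensions, accounts for the main result of Nikoli\'c and Street
\cite[Section~9]{NS}.

Their result concerns a version, for monoidales in a monoidal bicategory, of the
full centre of Davydov \cite{Dav}. A fibration $\pi:\CH\to\CG$ of groupoids gives a
monoidale $\HH$ in $\CM=\Ps(\CG,\Mod^{\op})$. Passing to automorphisms gives a
braided monoidale $\HH^{\aut}$ in $\Ps(\CG^{\aut},\Mod^{\op})$. The assertion is
that the latter bicategory is the centre $\Z\CM$ of $\CM$, and that $\HH^{\aut}$ is
the full centre of $\HH$. In \cite{NS}, the centre of $\CM$ is found using Cauchy
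completion, preservation of bicategorical colimits, and a higher dimensional form
of a theorem of \cite{DS}. The centre pieces are then found by coend calculations
involving a cleavage of $\pi$.

We need none of these steps. In Section~\ref{graded} we replace pseudofunctors by
graded categories, following B\'enabou \cite{Ben} (see also \cite{Pow}), and
pseudonatural transformations by graded modules, adapting Dade's theorem on
strongly graded rings \cite[Theorem~2.8]{Dade}. Then $\HH$ and $\HH^{\aut}$ are
just the groupoids $\CH$ and $\CH^{\aut}$. Section~\ref{review} recalls the
definitions of centre.

The main simplification is in Section~\ref{second}. We describe \emph{all}
pseudonatural transformations $U\ox-\to-\ox V$, invertible or not. This is easier
than describing the half-braidings alone, because it is a direct application of
the bicategorical Yoneda lemma. It shows that a modification between such
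transformations is determined by its component at the tensor unit, where every
coherence axiom for $\Z\CM$ is trivial. So those axioms never have to be checked.
Section~\ref{labels} makes the corresponding argument for centre pieces, and
Section~\ref{full} deduces the result. There we also identify the multiplication
and braiding induced by the universal property.

The idea of testing a half-braiding on representables comes from
\cite{DPS,DS,NS}. The last step, which passes between a sum indexed by
automorphisms and its summands, is the same as in \cite{NS}. For related centres
of linear monoidal 2-categories see Kong, Tian and Zhou \cite{KTZ}. Xu \cite{Xu}
has recently developed a general theory of full centres in monoidal 2-categories,
with examples from fusion categories and finite groups. We use no results from
these papers.

\section{Graded categories and graded modules}\label{graded}

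Put $\CK=\Mod^{\op}$. Its objects are small categories. A morphism $f:C\to D$ of
$\CK$, which we call a \emph{module}, is a functor $C^{\op}\times D\to\Set$. We
treat an element of $f(x,y)$ as an arrow from $x$ to $y$, and write the actions of
$C$ and $D$ as composition. Modules compose by
\[
(f'\circ f)(x,w)=\int^{y}f(x,y)\times f'(y,w)\ ,
\]
and $\eta'\cdot\eta$ denotes the class of $(\eta,\eta')$. The tensor product of
$\CK$ is cartesian product.

Fix a small groupoid $\CG$. Let $\CM=\Ps(\CG,\CK)$ be the bicategory of
pseudofunctors, pseudonatural transformations and modifications. It is symmetric
monoidal under the pointwise tensor product; the unit is denoted by $I$. As in
\cite{NS}, we suppress the associativity and unit constraints of $\CM$.

A \emph{graded category} is a small category $X$ with a functor $|{-}|:X\to\CG$,
called degree. A \emph{graded module} $f:X\to Y$ is a module with functions
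$|{-}|:f(x,y)\to\CG(|x|,|y|)$ such that
$|\beta\eta\alpha|=|\beta|\,|\eta|\,|\alpha|$. Maps of graded modules are natural
transformations preserving degree. For $g:p\to q$ in $\CG$, the elements of degree
$g$ form a module $f_g:X_p\to Y_q$ between fibres, and we abbreviate $f_{1_p}$ to
$f_p$. In particular, the morphisms of $X$ of degree $g$ form a module $X_g$.

Call $X$ \emph{strongly graded} when composition induces isomorphisms
$X_{g'}\circ X_g\cong X_{g'g}$. Then $g\mapsto X_g$ is a pseudofunctor
$\CG\to\CK$, so each $X_g$ is an equivalence. Up to isomorphism, every
pseudofunctor $F$ arises in this way: take the objects of all the $Fp$, take the
elements of $Fg$ as the morphisms of degree $g$, and compose using the constraints
of $F$. We therefore identify the objects of $\CM$ with strongly graded
categories.

\begin{lemma}\label{dictionary}
For a graded module $f:X\to Y$ between strongly graded categories, the actions
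induce isomorphisms
\begin{equation}\label{dade}
Y_{g'}\circ f_g\ \cong\ f_{g'g}\ \cong\ f_{g'}\circ X_g\ .
\end{equation}
The assignment $f\mapsto(f_p)_p$ is an equivalence from the category of graded
modules to $\CM(X,Y)$. Composition in $\CM$ corresponds to composition of modules,
with degrees multiplied, and tensor product corresponds to fibre product over
$\CG$.
\end{lemma}

\begin{proof}
Write $\mu_{g',g}:Y_{g'}\circ f_g\to f_{g'g}$ for the action. By associativity,
$Y_{g'^{-1}}\circ\mu_{g',g}$ followed by $\mu_{g'^{-1},g'g}$ is the isomorphism
$Y_{g'^{-1}}\circ Y_{g'}\circ f_g\cong f_g$. So every $\mu$ is split epic and,
since $Y_{g'^{-1}}$ is an equivalence, also split monic. The action of $X$ is
treated dually. This proves \eqref{dade}.

The isomorphisms $Y_g\circ f_p\cong f_g\cong f_q\circ X_g$ make $(f_p)_p$
pseudonatural. Conversely, given a pseudonatural family, put $f_g=Y_g\circ f_p$.
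Let $Y$ act by composition and $X$ through the pseudonaturality constraints. The
axioms for those constraints say that the action of $X$ is associative and unital,
and the axiom for a modification says that it respects this action. By
\eqref{dade}, the two constructions are inverse up to isomorphism.

For $x\in X_p$, \eqref{dade} says that $f(x,-)$ is the left Kan extension of
$f_p(x,-)$ along $Y_p\to Y$. This and its dual give, for $f':Y\to W$ and
$w\in W_r$,
\begin{equation}\label{fibrewise}
\int^{y\in Y_p}f_p(x,y)\times f'(y,w)\ \cong\ (f'\circ f)(x,w)\ \cong\
\int^{y\in Y_r}f(x,y)\times f'_r(y,w)\ .
\end{equation}
In particular $f'_p\circ f_p\cong(f'\circ f)_p$. This respects the
pseudonaturality constraints because $\eta'\beta\cdot\eta=\eta'\cdot\beta\eta$.
Finally, the part of degree $g$ of a fibre product is the product of the parts of
degree $g$.
\end{proof}

The elements of the modules below will be tuples, subject to equations between the
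degrees of their entries. We compute composites by composing tuples entry by
entry. In each case \eqref{dade} and \eqref{fibrewise} show that this is a
bijection.

Write $\cj{g}{c}=gcg^{-1}$. The groupoid $\CG^{\aut}$ has objects $(p,c)$ with
$c\in\CG(p,p)$, and has a morphism $g:(p,c)\to(q,\cj{g}{c})$ for each $g:p\to q$.
A category graded by $\CG^{\aut}$ is thus a $\CG$-graded category $U$ with
automorphisms $\delta_a$ of $|a|$, natural in $a\in U$. One grading is strong
exactly when the other is, since $U_g$ is the sum over $c$ of its parts
$U_{(p,c)}\to U_{(q,\cj{g}{c})}$.

Lemma~\ref{dictionary}, applied to $\CG^{\aut}$, now describes
$\CN=\Ps(\CG^{\aut},\CK)$. The objects are the pairs $(U,\delta)$ with $U\in\CM$.
The morphisms $(U,\delta)\to(V,\varepsilon)$ are those $f:U\to V$ in $\CM$ which
satisfy
\begin{equation}\label{autgraded}
|\eta|\,\delta_a=\varepsilon_b\,|\eta|\qquad\text{for all }\eta\in f(a,b)\ .
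\end{equation}
The 2-cells are those of $\CM$. (Forgetting $\delta$ is written $S\mapsto\hat S$
in \cite{NS}.) For $X\in\CM$, define $u^\delta_X:U\ox X\to X\ox U$ by
\begin{equation}\label{udelta}
u^\delta_X((a,x),(x',a'))=
\{(\xi,\alpha)\in X(x,x')\times U(a,a') : |\xi|=|\alpha|\,\delta_a\}\ ,
\end{equation}
where $(\xi,\alpha)$ has degree $|\alpha|$. On $U_{(p,c)}\times X_p$ this is the
symmetry followed by $X_c\ox1$, so $u^\delta_X$ is an equivalence. In this
notation, the convolution structure on $\CN$ \cite[Sections~6 and~8]{NS} has
tensor product $(U\ox V,\delta\varepsilon)$, unit $(I,1)$ and braiding
$u^\delta_V$. Its constraints rebracket and compose tuples.

\begin{example}\label{fibration}
Let $\pi:\CH\to\CG$ be a fibration of small groupoids; that is, each morphism with
codomain $\pi v$ lifts to a morphism with codomain $v$. A morphism $m$ over $g'g$
factors as $n(n^{-1}m)$ for any lift $n$ of $g'$ with the same codomain, and two
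such lifts differ by a morphism of identity degree. So $\pi$ is a strong grading.
The resulting object $\HH$ of $\CM$ is a monoidale with
\[
P((s,t),v)=\{(m,n)\in\CH(s,v)\times\CH(t,v):\pi m=\pi n\}\ ,\qquad
J(p,v)=\CG(p,\pi v)\ .
\]
As $P$ is represented by the diagonal, the Yoneda lemma gives, for any graded
modules $h$ and $k$ into $\HH$,
\begin{equation}\label{product}
(P\circ(h\ox k))((a,b),v)\cong
\{(\eta,\kappa)\in h(a,v)\times k(b,v):|\eta|=|\kappa|\}\ .
\end{equation}
The associativity constraint rebrackets triples, and the unit constraints delete
the entry coming from $J$.

The functor $\CH^{\aut}\to\CG^{\aut}$ is also a fibration, since an automorphism
can be conjugated along any lift. The resulting object $\HH^{\aut}$ of $\CN$ is
$\CH^{\aut}$ with $|(s,x)|=\pi s$ and $\delta_{(s,x)}=\pi x$. Its multiplication
and braiding are
\begin{equation}\label{box}
\begin{gathered}
\square((s,x),(t,y);(v,w))=\{(m,n)\in P((s,t),v):\cj{m}{x}\;\cj{n}{y}=w\}\ ,\\
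(m,n)\longmapsto(\cj{m}{x}\,n,\,m)\ .
\end{gathered}
\end{equation}
Its unit has value $J(p,v)$ at $(p,(v,1_v))$ and is empty elsewhere. The
associativity and unit constraints are as for $\HH$. Lastly, there is a morphism
$\z$ of $\CM$, from the underlying object of $\HH^{\aut}$ to $\HH$, given by
\[
\z((s,x),v)=\CH(s,v)\ .
\]
Restricting to identity degrees, one recovers the formulas of \cite{NS} for the
two monoidales and for $\z_{\HH}$.
\end{example}

\section{Review of centres and centre pieces}\label{review}

We recall the centre $\Z\CM$ \cite{BN,Crans} with the conventions of \cite{NS}. An
object $\underline U=(U,u,\zeta)$ consists of a pseudonatural equivalence
$u_X:U\ox X\to X\ox U$, the \emph{half-braiding}, and an invertible modification
$\zeta_{X,Y}:u_{X\ox Y}\Ra(1\ox u_Y)\circ(u_X\ox1)$. A morphism
$(f,\phi):\underline U\to\underline U'$ consists of $f:U\to U'$ and an invertible
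modification $\phi_X:(1\ox f)\circ u_X\Ra u'_X\circ(f\ox1)$. A 2-cell
$(f,\phi)\Ra(f',\phi')$ is a 2-cell $\sigma:f\Ra f'$. The data are normalised:
$u_I$, $\zeta_{I,Y}$, $\zeta_{X,I}$ and $\phi_I$ are identities. There is one
axiom in each dimension.
\begin{itemize}
\item[(Z0)] The two ways of using $\zeta$ to decompose $u_{X\ox Y\ox W}$ agree.
\item[(Z1)] Modulo $\zeta$ and $\zeta'$, the cell $\phi_{X\ox Y}$ is the pasting
of $\phi_X\ox1$ and $1\ox\phi_Y$.
\item[(Z2)] $(1\ox\sigma)\circ u_X$ followed by $\phi'_X$ equals $\phi_X$ followed
by $u'_X\circ(\sigma\ox1)$.
\end{itemize}
All we need to know about these axioms is that each equates two modifications in
the variable $X$, and that normalisation makes each true at $X=I$. The tensor
product of $\Z\CM$ is $U\ox U'$ with half-braiding $(u\ox1)\circ(1\ox u')$. The
braiding is $u_{U'}$, with constraints supplied by $\zeta$, $\phi$ and the
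pseudonaturality of $u$.

Let $(A,P,J)$ be a monoidale in $\CM$. A \emph{centre piece} \cite{Lim,NS} from
$\underline U$ to $A$ is a morphism $h:U\to A$ with an invertible 2-cell
\[
\gamma:P\circ(h\ox1)\Ra P\circ(1\ox h)\circ u_A
\]
satisfying two descent conditions. For $k:X\to A$, let
$\gamma_k:P\circ(h\ox k)\Ra P\circ(k\ox h)\circ u_X$ be obtained by precomposing
$\gamma$ with $1\ox k$ and using the pseudonaturality of $u$. The conditions are
as follows.
\begin{itemize}
\item[(U)] Modulo the unit constraints of $A$, the cell $\gamma_J$ is the identity
of $h$.
\item[(M)] Modulo $\zeta$ and the associativity constraint of $A$, the cell
$\gamma_P$ is the result of using $\gamma$ to move $h$ past the two factors of
$A\ox A$ in turn.
\end{itemize}
Condition (U) is sometimes omitted, since precomposing (M) with $1\ox J\ox J$
shows that the invertible cell $\gamma_J$ is idempotent. Centre pieces, with the
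2-cells $h\Ra h'$ that commute with $\gamma$ and $\gamma'$, form a category
$\CP(\underline U,A)$.

Centre pieces can be precomposed with morphisms of $\Z\CM$. A \emph{full monoidal
centre} of $A$ is an object $\underline B$ with a centre piece
$\z:\underline B\to A$ such that
\begin{equation}\label{universal}
\z\circ-:\Z\CM(\underline U,\underline B)\longrightarrow\CP(\underline U,A)
\end{equation}
is an equivalence for every $\underline U$.

The unit $J$ is a centre piece by means of the unit constraints. The
\emph{product} $P\circ(h\ox h')$ of two centre pieces is a centre piece, by using
$\gamma'$ and then $\gamma$. The braided monoidale structure of $\underline B$ is
defined by lifting along \eqref{universal}. The multiplication lifts
$P\circ(\z\ox\z)$, the unit lifts $J$, the constraints lift those of $A$, and the
braiding lifts $\gamma_{\z}$.

\section{Half-braidings as second gradings}\label{second}

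We use the bicategorical Yoneda lemma \cite{Fib}: for a pseudofunctor
$F:\CB\to\CAT$ and an object $B$ of $\CB$, evaluation at $1_B$ is an equivalence
\[
\Ps(\CB,\CAT)(\CB(B,-),F)\simeq FB\ ,
\]
pseudonatural in $F$.

Let $T:U\to V$ be a morphism of $\CM$. A \emph{second grading} of $T$ is another
degree function $d$, subject to the same rule
$d(\beta\tau\alpha)=|\beta|\,d(\tau)\,|\alpha|$. Given one, define
$T^\sharp_X:U\ox X\to X\ox V$ by
\[
T^\sharp_X((a,x),(x',b))=\{(\xi,\tau)\in X(x,x')\times T(a,b):|\xi|=d(\tau)\}\ ,
\]
where $(\xi,\tau)$ has degree $|\tau|$. For $f:X\to Y$, \eqref{dade} and
\eqref{fibrewise} identify both $(f\ox1)\circ T^\sharp_X$ and
$T^\sharp_Y\circ(1\ox f)$ with the module of pairs $(\eta,\tau)$, where $\eta$ is
an element of $f$ of degree $d(\tau)$. So $T^\sharp$ is a pseudonatural
transformation $U\ox-\to-\ox V$, and $T^\sharp_I=T$.

\begin{lemma}\label{rigid}
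Every pseudonatural transformation $\theta:U\ox-\to-\ox V$ is isomorphic to
$T^\sharp$, for a second grading of $T=\theta_I$, by a modification which is the
identity at $I$. The modifications $T^\sharp\Ra T'^\sharp$ are exactly the maps
$(\xi,\tau)\mapsto(\xi,\sigma\tau)$, where $\sigma:T\Ra T'$ preserves both
gradings. In particular, a modification $\theta\Ra\theta'$ is determined by its
component at $I$.
\end{lemma}

\begin{proof}
Let $E_p:\CM\to\CK$ be evaluation at $p$. For $g:p\to q$, let $E_g:E_p\to E_q$ be
the pseudonatural transformation with components $X_g$. We claim that
\begin{equation}\label{operations}
\Set/\CG(p,q)\longrightarrow\Ps(\CM,\CK)(E_p,E_q)\ ,\qquad
(S,d)\longmapsto\sum_{\tau\in S}E_{d(\tau)}
\end{equation}
is an equivalence.

The pseudofunctor $\Gamma=\CK(\mathbf1,-):\CK\to\CAT$ takes $C$ to $[C,\Set]$ and
takes a module to its cocontinuous extension, so it is locally fully faithful. Let
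$R\in\CM$ be $\CG(p,-)$, with its values regarded as discrete categories. A module
from a set to $C$ is a functor from that set to $\Gamma C$. Hence, by Yoneda,
\[
\CM(R,X)\simeq\Ps(\CG,\CAT)(\CG(p,-),\Gamma X)\simeq\Gamma E_pX\ .
\]
So $\Gamma E_p$ is representable. By Yoneda again,
$\psi\mapsto\psi_R(1_p,-)$ is a fully faithful functor from the codomain of
\eqref{operations} to $\Gamma E_qR=[\CG(p,q),\Set]$. Its composite with
\eqref{operations} is the usual equivalence taking $(S,d)$ to the family of fibres
of $d$. The claim follows. Notice that the component at $I$ recovers the set $S$
from the transformation, and likewise recovers a function from the modification it
induces.

Now take $\theta$ and put $T=\theta_I$. For $a\in U_p$ and $b\in V_q$, the modules
\[
\theta^{a,b}_X(x,x')=\theta_X((a,x),(x',b))\qquad(x\in X_p,\ x'\in X_q)
\]
form, by \eqref{fibrewise}, a pseudonatural transformation $E_p\to E_q$. The claim
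provides a function $d:T(a,b)\to\CG(p,q)$ and an isomorphism
$\theta^{a,b}\cong\sum_{\tau\in T(a,b)}E_{d(\tau)}$ which is the identity at $I$.
This identifies the elements of $\theta_X$ with the pairs $(\xi,\tau)$ such that
$|\xi|=d(\tau)$, compatibly with pseudonaturality in $X$.

It remains to identify the actions and the degrees. Let $\alpha:a'\to a$ have
degree $g$. The action of the morphisms $(\alpha,\xi')$ of $U\ox X$ is a
modification $\theta^{a,b}\circ E_g\Ra\theta^{a',b}$, because the pseudonaturality
constraints of $\theta$ are maps of modules. Its domain is
$\sum_\tau E_{d(\tau)g}$. By the claim, it is induced by its component
$\tau\mapsto\tau\alpha$ at $I$. This means that
\[
d(\tau\alpha)=d(\tau)\,|\alpha|\qquad\text{and}\qquad
(\xi,\tau)(\alpha,\xi')=(\xi\xi',\tau\alpha)\ .
\]
The same argument applies to morphisms of $V$. The elements of a given degree $g$
form a summand of $\theta^{a,b}$, whose inclusion is again induced by its
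component at $I$. So $(\xi,\tau)$ has degree $|\tau|$, and
$\theta\cong T^\sharp$.

Finally, a modification $T^\sharp\Ra T'^\sharp$ restricts to a modification for
each pair $(a,b)$, so by the claim it has the stated form. Conversely, every map
of that form is plainly a modification.
\end{proof}

\begin{proposition}\label{centre}
Equipping $(U,\delta)$ with the half-braiding $u^\delta$ defines a braided
monoidal biequivalence $\CN\to\Z\CM$ which commutes with the forgetful
pseudofunctors to $\CM$.
\end{proposition}

\begin{proof}
Axioms (Z0)--(Z2) hold for any normalised data. Indeed, fix the variables other
than $X$ and use the symmetry of $\CM$ to absorb them into the $U$ and $V$ of
Lemma~\ref{rigid}. Each axiom holds at $X=I$, and so holds for all $X$.

A second grading $d$ of the identity module of $U$ amounts to a natural family
$\delta_a=d(1_a)$, since $d(\alpha)=|\alpha|\,\delta_a=\delta_{a'}|\alpha|$ for
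$\alpha:a\to a'$. The corresponding transformation is $u^\delta$. Composing tuples
gives a normalised isomorphism
$(1\ox u^\delta_Y)\circ(u^\delta_X\ox1)\cong u^\delta_{X\ox Y}$, so $(U,\delta)$
defines an object of $\Z\CM$. For an arbitrary object $(U,u,\zeta)$, the lemma
gives some $\delta$ and an isomorphism $\phi:u\cong u^\delta$ with $\phi_I=1$.
Then $(1_U,\phi)$ is an equivalence in $\Z\CM$.

Take $(U,\delta)$, $(V,\varepsilon)$ and a morphism $f:U\to V$ of $\CM$. Composing
tuples identifies $(1\ox f)\circ u^\delta$ and $u^\varepsilon\circ(f\ox1)$ with
$f^\sharp$, for the second gradings which send $\eta\in f(a,b)$ to
$|\eta|\,\delta_a$ and to $\varepsilon_b|\eta|$ respectively. By the lemma, a
normalised $\phi$ exists exactly when \eqref{autgraded} holds, and it is then the
identity on pairs. Every 2-cell satisfies (Z2). So we have a pseudofunctor which
is an isomorphism on homcategories, and hence a biequivalence.

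Moving $X$ past $V_{(p,c')}$ and then past $U_{(p,c)}$ applies
$X_c\circ X_{c'}\cong X_{cc'}$. Hence
$(u^\delta\ox1)\circ(1\ox u^\varepsilon)\cong u^{\delta\varepsilon}$, and the
tensor products agree. On both sides the braiding is $u^\delta_V$, and the
constraints are the same cells of $\CM$, given by rebracketing and composing
tuples.
\end{proof}

From now on we regard objects of $\CN$ as objects of $\Z\CM$.

\section{Centre pieces as labellings}\label{labels}

Return to the fibration of Example~\ref{fibration}. Take $(U,\delta)\in\CN$ and a
morphism $h:U\to\HH$ of $\CM$. A \emph{labelling} of $h$ assigns to each
$\eta\in h(a,v)$ an automorphism $\ell(\eta)\in\CH(v,v)$ so that
\begin{equation}\label{labelling}
\ell(m\eta\alpha)=m\,\ell(\eta)\,m^{-1}\qquad\text{and}\qquad
\pi(\ell(\eta))\,|\eta|=|\eta|\,\delta_a\ .
\end{equation}
By \eqref{product} and \eqref{udelta}, the modules $P\circ(h\ox1)$ and
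$P\circ(1\ox h)\circ u^\delta_{\HH}$ have, at $((a,t),v)$, the respective values
\[
\{(\eta,n):\pi n=|\eta|\}\qquad\text{and}\qquad
\{(n',\eta):\pi n'=|\eta|\,\delta_a\}\ .
\]
Here $\eta\in h(a,v)$ and $n,n'\in\CH(t,v)$, and each pair has degree $|\eta|$.

\begin{lemma}\label{pieces}
The formula
\begin{equation}\label{gamma}
\gamma(\eta,n)=(\ell(\eta)\,n,\,\eta)
\end{equation}
is a bijection between labellings of $h$ and centre piece structures on $h$.
Morphisms of centre pieces are the 2-cells which preserve labels. Moreover:
\begin{itemize}
\item[(a)] $\gamma_k(\eta,\kappa)=(\ell(\eta)\,\kappa,\eta)$ for every
$k:X\to\HH$;
\item[(b)] in a precomposite $h\circ f$, the label of $\eta\cdot\varphi$ is
$\ell(\eta)$;
\item[(c)] in a product of centre pieces, the label of $(\eta,\eta')$ is
$\ell(\eta)\,\ell'(\eta')$, and all the labels of $J$ are identities.
\end{itemize}
\end{lemma}

\begin{proof}
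Precomposing with $1\ox J$ and applying the unit constraints deletes the entries
$n$ and $n'$. So (U) says precisely that $\gamma$ has the form
$(\eta,n)\mapsto(n',\eta)$. Naturality of such a $\gamma$ reads
\[
\gamma(m\eta\alpha,\,mnj)=(mn'j,\,m\eta\alpha)\qquad\text{whenever }
\pi j=|\alpha|\ .
\]
Since $\pi$ is a fibration, each $\eta$ occurs in some pair $(\eta,n)$, and any
other choice is $nj$ with $j$ of identity degree. Therefore
$\ell(\eta)=n'n^{-1}$ depends only on $\eta$. Naturality, with $j$ any lift of
$|\alpha|$, gives the first equation of \eqref{labelling}. The degrees of $n$ and
$n'$ give the second. Conversely, for any labelling, \eqref{gamma} defines an
invertible 2-cell satisfying (U). It is clear from \eqref{gamma} that a 2-cell
$h\Ra h'$ commutes with $\gamma$ and $\gamma'$ exactly when it preserves labels.

After precomposition with any module, $\gamma$ sends $(\eta,n)\cdot e$ to
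$(\ell(\eta)n,\eta)\cdot e$. Since tuples are composed entry by entry, it still
interchanges two entries and multiplies one of them on the left by $\ell(\eta)$.
This gives (a) and (b). It also shows that both sides of (M) are
\[
(\eta,n_1,n_2)\longmapsto(\ell(\eta)n_1,\,\ell(\eta)n_2,\,\eta)\ ,
\]
so (M) always holds. For (c), the structure on the product is
\[
(\eta,\eta',n)\longmapsto(\eta,\,\ell'(\eta')n,\,\eta')\longmapsto
(\ell(\eta)\ell'(\eta')n,\,\eta,\,\eta')\ ,
\]
while the structure on $J$ leaves $n$ unchanged.
\end{proof}

\section{The full centre of the fibration}\label{full}

\begin{proposition}[Nikoli\'c--Street]\label{main}
Let $\pi:\CH\to\CG$ be a fibration of groupoids. Under the biequivalence of
Proposition~\ref{centre}, the braided monoidale $\HH^{\aut}$ in
$\Ps(\CG^{\aut},\Mod^{\op})$ is the full monoidal centre of the monoidale $\HH$ in
$\Ps(\CG,\Mod^{\op})$. The universal centre piece is the morphism $\z$ of
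Example~\ref{fibration}, with $m\in\z((s,x),v)$ labelled by $\cj{m}{x}$.
\end{proposition}

\begin{proof}
These labels satisfy \eqref{labelling}, so $\z$ is a centre piece. By
Proposition~\ref{centre}, it suffices to prove that \eqref{universal} is an
equivalence when $\underline U$ is some $(U,\delta)$. Its domain then consists of
the graded modules $f:U\to\CH^{\aut}$ satisfying \eqref{autgraded}.

The elements of $\z((s,x),v)$ with label $w$ are exactly the morphisms
$(s,x)\to(v,w)$ of $\CH^{\aut}$. So the Yoneda lemma gives
\[
(\z\circ f)(a,v)\ \cong\sum_{w\in\CH(v,v)}f(a,(v,w))\ ,
\]
and, by Lemma~\ref{pieces}(b), each element is labelled by the index of its
summand. In the other direction, given a labelled module $(h,\ell)$, put
\begin{equation}\label{sort}
f(a,(v,w))=\{\eta\in h(a,v):\ell(\eta)=w\}\ .
\end{equation}
The first equation of \eqref{labelling} says that $f$ is a module
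$U\to\CH^{\aut}$, and the second is \eqref{autgraded}. These constructions are
inverse up to isomorphism, and maps of the modules $f$ correspond to
label-preserving maps of the modules $h$. Thus \eqref{universal} is an
equivalence.

The induced structure on $\HH^{\aut}$ is now found by applying \eqref{sort}. By
Lemma~\ref{pieces}(c), the element $(m,n)$ of $P\circ(\z\ox\z)$ has label
$\cj{m}{x}\;\cj{n}{y}$, and the elements of $J$ have identity labels. So the
multiplication and unit are those of Example~\ref{fibration}, with the constraints
inherited from $\HH$. By Lemma~\ref{pieces}(a), the braiding is
$\gamma_{\z}(m,n)=(\cj{m}{x}\,n,m)$, as in \eqref{box}. The two braiding axioms
can also be read off: on a triple $(m,n,n')$, both sides of one give
$(\cj{m}{x}\,n,\ \cj{m}{x}\,n',\ m)$, and both sides of the other give
$(\cj{m}{x}\;\cj{n}{y}\,n',\ m,\ n)$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{pieces} derives \eqref{gamma} from (U) without assuming
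that $\gamma$ is invertible. So every lax centre piece into $\HH$ is a centre
piece, and $\HH^{\aut}$ is also the full monoidal lax centre of $\HH$ in the sense
of \cite[Section~3]{NS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN}
{\sc J.C. Baez and M. Neuchl,}
\newblock Higher dimensional algebra, I. Braided monoidal 2-categories.
\newblock {\em Advances in Math. 121} (1996) 196--244.

\bibitem{Ben}
{\sc J. B\'enabou,}
\newblock Les distributeurs.
\newblock {\em Universit\'e Catholique de Louvain, Institut de Math\'ematique Pure
et Appliqu\'ee, Rapport 33} (1973).

\bibitem{Crans}
{\sc S.E. Crans,}
\newblock Generalized centers of braided and sylleptic monoidal 2-categories.
\newblock {\em Advances in Math. 136} (1998) 183--223.

\bibitem{Dade}
{\sc E.C. Dade,}
\newblock Group-graded rings and modules.
\newblock {\em Math. Zeitschrift 174} (1980) 241--262.

\bibitem{Dav}
{\sc A. Davydov,}
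\newblock Centre of an algebra.
\newblock {\em Advances in Math. 225} (2010) 319--348.

\bibitem{DPS}
{\sc B.J. Day, E. Panchadcharam and R. Street,}
\newblock Lax braidings and the lax centre.
\newblock {\em Contemporary Mathematics 441} (2007) 1--17.

\bibitem{DS}
{\sc B.J. Day and R. Street,}
\newblock Centres of monoidal categories of functors.
\newblock {\em Contemporary Mathematics 431} (2007) 187--202.

\bibitem{FY}
{\sc P. Freyd and D. Yetter,}
\newblock Braided compact closed categories with applications to low dimensional
topology.
\newblock {\em Advances in Math. 77} (1989) 156--182.

\bibitem{KTZ}
{\sc L. Kong, Y. Tian and S. Zhou,}
\newblock The center of monoidal 2-categories in 3+1D Dijkgraaf-Witten theory.
\newblock {\em Advances in Math. 360} (2020) 106928.

\bibitem{NS}
{\sc B. Nikoli\'c and R. Street,}
\newblock Monoidal centres and groupoid-graded categories.
\newblock arXiv:2010.10656.

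\bibitem{Fib}
{\sc R. Street,}
\newblock Fibrations in bicategories.
\newblock {\em Cahiers de topologie et g\'eom\'etrie diff\'erentielle 21} (1980)
111--160.

\bibitem{Pow}
{\sc R. Street,}
\newblock Powerful functors.
\newblock Note (Macquarie University, 2001).

\bibitem{Lim}
{\sc R. Street,}
\newblock The monoidal centre as a limit.
\newblock {\em Theory and Applications of Categories 13} (2004) 184--190.

\bibitem{Xu}
{\sc H. Xu,}
\newblock Centers of algebras in monoidal 2-categories.
\newblock arXiv:2607.05228.

\end{thebibliography}

\end{document}
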